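\documentclass[12pt,leqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\sU}{\mathscr U}

\begin{document}

\title{A sharp uniqueness threshold for planar current-vortex sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the two-dimensional ideal MHD equations for two incompressible fluids under gravity. Initially the velocity and the magnetic field are horizontal and may jump across a flat interface. We ask whether this equilibrium is the only bounded weak solution that satisfies the local energy inequalities for both Els\"asser fields. If the field does not reverse, this is so when the velocity jump is smaller than the sum of the two Alfv\'en speeds. When the jump is larger, there are infinitely many solutions, and they even conserve energy and cross helicity locally. In general this threshold lies strictly below the threshold of linear stability. If only the energy balance is imposed, every velocity jump destroys uniqueness, however strong the field is. Rayleigh-Taylor mixing from rest, on the other hand, is excluded by an arbitrarily weak field.
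\end{abstract}

\section{Introduction}

We study two ideal, incompressible, perfectly conducting fluids that slide past each other along a horizontal magnetic field. Without the field, a velocity jump causes the Kelvin-Helmholtz instability, and a heavier upper fluid causes the Rayleigh-Taylor instability. For admissible weak solutions both instabilities appear as a loss of uniqueness. This was shown by Sz\'ekelyhidi \cite{Sz} for the first, and by Gebhard, Kolumb\'an and Sz\'ekelyhidi \cite{GKS} for the second at large density ratios. It is classical that a tangential field stabilizes short waves \cite{Ch,KS,Sy}. The question addressed here is whether the field also restores the uniqueness of admissible weak solutions, and how strong it has to be.

The model is the system of inhomogeneous ideal magnetohydrodynamics (MHD)
\begin{align}\label{eq:mhd}
\begin{split}
\partial_t(\rho u)+\divv(\rho u\otimes u-B\otimes B)+\nabla p&=-\rho g e_2,\\
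\partial_tB+\divv(B\otimes u-u\otimes B)&=0,\\
\partial_t\rho+\divv(\rho u)=0,\qquad \divv u=\divv B&=0,
\end{split}
\end{align}
in the channel $\Omega=\T\times(-1,1)$, $\T=\R/\mathbb Z$, on a time interval $[0,T)$ of arbitrary finite length. Here $\rho$ is the density, $u$ the velocity, $B$ the magnetic field, $p$ the total pressure, and $g\ge0$. The initial data are
\begin{equation}\label{eq:data}
\rho_0=\rho_\pm\ \text{ for }\pm x_2>0,\qquad u_0=\bar u(x_2)e_1,\qquad B_0=\bar B(x_2)e_1 .
\end{equation}
The constants $\rho_\pm>0$ are arbitrary. The profiles $\bar u,\bar B$ are smooth up to the end points on each of the intervals $(-1,0)$ and $(0,1)$, and $\inf|\bar B|>0$. We write $u_\pm$ and $B_\pm$ for their limits as $x_2\to0\pm$. Together with $p=-\rho_0gx_2$, these data form a stationary solution, called a current-vortex sheet.

Smooth solutions whose density is constant along field lines have two local quadratic conservation laws, those of energy and of cross helicity. In terms of the Els\"asser fields $w^\pm=u\pm B/\sqrt\rho$ they amount to equality in
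\begin{equation}\label{eq:adm}
\partial_t\Big(\frac\rho2|w^\pm|^2+\rho gx_2\Big)+\divv\Big(\frac\rho2|w^\pm|^2w^\mp+(p+\rho gx_2)w^\pm\Big)\le0 .
\end{equation}
We call a weak solution admissible if it satisfies both inequalities. For constant density, they are the inequalities one obtains by adding equal viscosity and resistivity and letting these tend to zero. Their average is the local energy inequality. Precise definitions are given in Section \ref{sec:results}. Set
\[
c_*=\frac{|B_+|}{\sqrt{\rho_+}}+\frac{|B_-|}{\sqrt{\rho_-}} .
\]

\begin{theorem}\label{thm:main}
Consider the initial value problem \eqref{eq:mhd}, \eqref{eq:data}.
\begin{enumerate}[(i)]
\item If $|u_+-u_-|>c_*$, there are infinitely many admissible weak solutions, and they can be chosen to satisfy \eqref{eq:adm} with equality.
\item If $|u_+-u_-|<c_*$ and $B_+B_->0$, the stationary solution is the only admissible weak solution.
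\item Uniqueness also holds for $|u_+-u_-|=c_*$ and $B_+B_->0$, provided $\bar u,\bar B$ are constant on each side and $g(\rho_+-\rho_-)\le0$.
\end{enumerate}
\end{theorem}

If cross helicity is disregarded, the threshold drops to zero.

\begin{theorem}\label{thm:energy}
Consider the initial value problem \eqref{eq:mhd}, \eqref{eq:data}.
\begin{enumerate}[(i)]
\item If $u_+\ne u_-$, there are infinitely many weak solutions that conserve energy locally.
\item If $u_+=u_-$ and $B_+B_->0$, the stationary solution is the only weak solution that satisfies the weak energy inequality.
\end{enumerate}
\end{theorem}

In particular, the mixing solutions of \cite{GKS} have no counterpart in the plane once a uniform horizontal field is present, however weak it is.

The threshold $c_*$ differs from that of linear theory. For piecewise constant profiles, Syrovatskii's criterion \cite{Ch,Sy} says that short waves do not grow if
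\[
|u_+-u_-|<c_S,\qquad c_S^2=(B_+^2+B_-^2)\Big(\frac1{\rho_+}+\frac1{\rho_-}\Big).
\]
By the Cauchy-Schwarz inequality $c_*\le c_S$, with equality only if $\sqrt{\rho_+}|B_+|=\sqrt{\rho_-}|B_-|$. For $c_*<|u_+-u_-|<c_S$ the sheet is therefore stable to short waves and yet not unique. The value $c_*$ comes from an energy balance. Moving a unit of momentum across the sheet releases the energy $|u_+-u_-|$. But cross helicity is conserved on every field line, and this forces fluctuations of energy at least $|B_\pm|/\sqrt{\rho_\pm}$ on the two sides. In the physics literature, instability below $c_S$ caused by dissipation is attributed to waves of negative energy, see \cite{RG}.

Two cases are left open. For $B_+B_-<0$ we prove only the non-uniqueness statements, because our uniqueness argument does not exclude reconnection. We also do not decide the equality case beyond Theorem \ref{thm:main}(iii).

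The stability theory of current-vortex sheets concerns piecewise smooth solutions; see \cite{SWZ} for local well-posedness in three dimensions. The method of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2} has been applied to three-dimensional ideal MHD in \cite{BBV,BLN,EPP,FLS1,FLS2}. It has recently produced non-conservative solutions of every H\"older exponent below $1/3$ \cite{GS,MNY}. Estimates for the relaxation are given in \cite{FK}. The planar system is more rigid. Faraco, Lindberg and Sz\'ekelyhidi \cite{FLS1} showed that its induction equation is weakly closed, that the $\Lambda$-convex hull has empty interior, and that a nontrivial field cannot vanish in finite time. The planar solutions of Miao, Nie and Ye \cite{MNY} avoid this difficulty by keeping the oscillations away from the support of $B$, which is impossible for \eqref{eq:data}. We know of no earlier published result that decides uniqueness of admissible weak solutions for planar current-vortex sheets.

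Our construction has parallels with \cite{GKS}, from which we take the device of splitting states at fixed energy. There the transported density is relaxed jointly with the momentum. The hull is explored along special directions, one of which moves the density while preserving the energies of both phases. A one-dimensional subsolution then turns admissibility into an explicit inequality for the parameters. Here the field lines are the transported objects, and Alfv\'en waves play the role of the special direction: they move field lines while preserving both Els\"asser energies. The new difficulty is to transmit shear stress and energy \emph{across} field lines without changing the cross helicity on any of them. We do this by first tilting the field with an Alfv\'en wave and then oscillating along the tilted field, see Proposition \ref{prop:interior}.

Several other ingredients are borrowed. Perturbation by volume-preserving diffeomorphisms goes back to \cite{MS} and was introduced for MHD in \cite{EPP}; see also \cite{GS}. The energy flux is treated as an unknown, as in \cite{GK}. The subsolution is a fan in the spirit of \cite{CDK}. The uniqueness proof combines an energy-Casimir functional \cite{HMRW} with the relative energy method \cite{BDS}.

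Section \ref{sec:results} contains the definitions and a general convex integration theorem. Section \ref{sec:inclusion} describes the wave cone. Section \ref{sec:ingredients} constructs localized waves and studies the hull, and Section \ref{sec:baire} completes the convex integration. Subsolutions for \eqref{eq:data} are built in Section \ref{sec:sub}. Uniqueness is proved in Section \ref{sec:unique}.

\section{Statement of results}\label{sec:results}

We say that a scalar law $\partial_ta+\divv A=f$ holds weakly with initial value $a_0$ if
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_\Omega(a\,\partial_t\varphi+A\cdot\nabla\varphi+f\varphi)\,dx\,dt+\int_\Omega a_0\,\varphi(\cdot,0)\,dx=0
\end{equation}
for all $\varphi\in C_c^\infty(\overline\Omega\times[0,T))$. The inequality $\partial_ta+\divv A\le0$ holds weakly if the left side, with $f=0$, is nonnegative for $\varphi\ge0$.

\begin{definition}[Weak solutions]
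A weak solution of \eqref{eq:mhd}, \eqref{eq:data} is a triple $(\rho,u,B)\in L^\infty(\Omega\times(0,T))$ with $\rho\in\{\rho_-,\rho_+\}$ a.e., such that for some $p\in L^1(\Omega\times(0,T))$ every component of \eqref{eq:mhd} holds weakly. For the vertical momentum equation only test functions vanishing on $\partial\Omega$ are used.
\end{definition}

This encodes impermeable, perfectly conducting walls.

\begin{definition}[Admissibility]
A weak solution is \emph{admissible} if both inequalities \eqref{eq:adm} hold weakly, and \emph{conservative} if they are equalities. It \emph{conserves energy locally} if the sum of their left sides vanishes weakly. It satisfies the \emph{weak energy inequality} if $E=\frac12\rho|u|^2+\frac12|B|^2+\rho gx_2$ obeys $\int_\Omega E(x,t)\,dx\le\int_\Omega E(x,0)\,dx$ for a.e.\ $t$.
\end{definition}

Convex integration will be carried out inside each fluid separately. There we can normalize the density to $1$, work with the Alfv\'en velocity $b=B/\sqrt\rho$, and absorb gravity in the pressure. Let $\mathcal S$ denote the symmetric $2\times2$ matrices. For
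\[
z=(u,b,\Sigma,\cE,Q,h,\gamma)\in Z=\R^2\times\R^2\times\mathcal S\times\R\times\R^2\times\R\times\R
\]
we consider the relaxed system
\begin{align}\label{eq:relaxed}
\begin{split}
\divv u=\divv b=0,\qquad \partial_tb+\divv(b\otimes u-u\otimes b)&=0,\\
\partial_tu+\divv\Sigma=0,\qquad \partial_t\cE+\divv Q&=0,\\
\partial_th+\divv(hu+\gamma b)&=0 .
\end{split}
\end{align}
We abbreviate it as $\divv_{x,t}\cF(z)=0$, where $\cF$ is a polynomial map. The induction equation is not relaxed. The flux of the cross helicity $h$ is allowed to differ from $hu$ only along the field.

Define
\begin{align}\label{eq:coordinates}
\begin{split}
\pi&=\gamma+\cE,\qquad k_\pm=\cE\pm h-\tfrac12|u\pm b|^2,\\
S&=\Sigma-u\otimes u+b\otimes b-\pi\id,\\
F&=Q-(\cE+\pi)u-Su+hb .
\end{split}
\end{align}
Then $(u,b,\pi,k_+,k_-,S,F)$ are global smooth coordinates on $Z$. Put
\[
\cN=\{S=0,\ F=0\},\qquad K=\cN\cap\{k_+=k_-=0\}.
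\]
On $K$ we have $\cE\pm h=\frac12|u\pm b|^2$ and
\begin{equation}\label{eq:elsasser}
Q\pm(hu+\gamma b)=\tfrac12|u\pm b|^2(u\mp b)+\pi(u\pm b).
\end{equation}
So a solution of \eqref{eq:relaxed} with values in $K$ solves the homogeneous MHD equations with pressure $\pi$, and it satisfies both local conservation laws. The numbers $k_\pm$ measure the energies of the fluctuations of the two Els\"asser fields. For $m,M>0$ we introduce the bounded open set
\[
V=\{z\in Z:\ k_+>0,\ k_->0,\ |b|>m,\ \cE+|\pi|+|S|+|F|<M\}.
\]

\begin{theorem}\label{thm:ci}
For all $m,M>0$ there is an open set $U$ with $\cN\cap V\subset U\subset V$ and the following property. Let $\sU\subset\T\times\R\times\R$ be a bounded open space-time set, and let $z:\sU\to U$ be a smooth solution of \eqref{eq:relaxed}. Then there are measurable maps $z_j:\sU\to K\cap\overline V$ such that
\begin{enumerate}[(i)]
\item $\cF(z_j)-\cF(z)$, extended by zero outside $\sU$, is divergence-free in the sense of distributions on $\T\times\R\times\R$;
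\item $z_j\rightharpoonup z$ in $L^2(\sU)$, and infinitely many of the pairs $(u_j,b_j)$ are distinct.
\end{enumerate}
\end{theorem}

We call a map $z$ as in Theorem \ref{thm:ci} a \emph{strict subsolution}. Applying the theorem on both sides of the sheet gives the following.

\begin{theorem}\label{thm:sheets}
Let $|u_+-u_-|>c_*$. For every sufficiently small $\varepsilon>0$ there are infinitely many conservative weak solutions of \eqref{eq:mhd}, \eqref{eq:data} with $\rho=\rho_0$, with bounded pressure and with $|B|$ bounded away from zero. They coincide with the stationary solution outside
\[
\{-\varepsilon t/\rho_-<x_2<\varepsilon t/\rho_+\}.
\]
If only $u_+\ne u_-$ is assumed, the same holds for weak solutions that conserve energy locally.
\end{theorem}

This contains part (i) of Theorems \ref{thm:main} and \ref{thm:energy}.

\section{Reformulation as a differential inclusion}\label{sec:inclusion}

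We have to solve \eqref{eq:relaxed} under the constraint $z\in K$. Since \eqref{eq:relaxed} is nonlinear, its wave cone depends on the state. For a unit vector $\xi$ we write $\eta=\xi^\perp=(-\xi_2,\xi_1)$, and we denote components in the frame $(\xi,\eta)$ by subscripts.

\begin{definition}\label{def:cone}
A vector $z'\in Z$ belongs to $\Lambda(z)$ if there are a unit vector $\xi$ and numbers $\omega,\alpha,\beta$ such that
\[
u'=\alpha\eta,\qquad b'=\beta\eta,\qquad \omega u'+\Sigma'\xi=0,\qquad \omega\cE'+Q'_\xi=0,
\]
and such that, with $c=\omega+u_\xi$ and $n=b_\xi$, the three vectors
\begin{equation}\label{eq:collinear}
(c,n),\qquad(\alpha,\beta),\qquad(-\gamma',h')
\end{equation}
lie on one line through the origin. The direction is \emph{regular} if this holds with $(c,n)\ne0$. A \emph{$\Lambda$-segment} is a segment $[z-s_1z',z+s_2z']$ with $z'\in\Lambda(z)$ and $s_1,s_2\ge0$.
\end{definition}

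The numbers $c$ and $n$ are constant along the line $z+\R z'$. Hence $z'$ belongs to the cone of every point of this line.

For a regular direction we can write
\begin{equation}\label{eq:regular}
(\alpha,\beta)=d\,(c,n),\qquad(-\gamma',h')=r\,(c,n).
\end{equation}
The direction is then determined by $z$ and the parameters $\xi,\omega,d,r,\cE',\Sigma'_{\eta\eta},Q'_\eta$. Keeping these parameters fixed extends $z'$ to a smooth function of the state with values in the corresponding cones. We call this its \emph{canonical extension}.

\begin{lemma}\label{lem:dense}
If $b\ne0$, the regular directions are dense in $\Lambda(z)$.
\end{lemma}

\begin{proof}
Suppose $c=n=0$, and let the unit vector $(c_0,n_0)$ span a line containing the vectors \eqref{eq:collinear}. Since $b\neq 0$ is parallel to $\eta$, a small rotation of $\xi$ gives $b_\xi$ any prescribed small value. We can therefore perturb $(\xi,\omega)$ so that $(c,n)$ becomes a small nonzero multiple of $(c_0,n_0)$. Keep $\alpha,\beta,\gamma',h',\cE',\Sigma'_{\eta\eta},Q'_\eta$ unchanged. The resulting direction is regular and close to $z'$.
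\end{proof}

Next we express $\Lambda$-lines in the coordinates \eqref{eq:coordinates}. Put
\[
\hat\gamma=\gamma'+\alpha u_\eta,\qquad\hat h=h'-\beta u_\eta,\qquad\pi'=\gamma'+\cE' .
\]
Replacing $(-\gamma',h')$ by $(-\hat\gamma,\hat h)$ in \eqref{eq:collinear} gives an equivalent condition.

\begin{lemma}\label{lem:lines}
Along the line $z+sz'$, where $z'\in\Lambda(z)$, we have
\begin{align*}
S(s)&=S+sS'-s^2(\alpha^2-\beta^2)\,\eta\otimes\eta,\qquad S'_{\xi\xi}=-\pi',\quad S'_{\xi\eta}=\beta n-\alpha c,\\
F_\xi(s)&=F_\xi+s\big(cS'_{\xi\xi}+c\hat\gamma+n\hat h-\alpha S_{\xi\eta}\big)-s^2\alpha S'_{\xi\eta},\\
F_\eta(s)&=F_\eta+sf+s^2\big(\alpha\hat\gamma+\beta\hat h+\alpha(2S'_{\xi\xi}-S'_{\eta\eta})\big)+s^3\alpha(\alpha^2-\beta^2),\\
k_\pm(s)&=k_\pm+s\big(\pi'-\hat\gamma\pm\hat h\mp(\alpha\pm\beta)b_\eta\big)-\tfrac12s^2(\alpha\pm\beta)^2 .
\end{align*}
Once $\xi,\omega,\alpha,\beta,\hat\gamma,\hat h$ are chosen, the numbers $S'_{\xi\xi}$, $S'_{\eta\eta}$ and $f$ can be prescribed arbitrarily.
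\end{lemma}

\begin{proof}
Let $P=\Sigma-u\otimes u+b\otimes b$, so that $S=P-\pi\id$ and $F=Q-\cE u-Pu+hb$. From $\Sigma'\xi=-\omega\alpha\eta$ we get
\begin{gather*}
P(s)=P+sP'-s^2(\alpha^2-\beta^2)\eta\otimes\eta,\\
P'\xi=(\beta n-\alpha c)\eta,\qquad P'_{\eta\eta}=\Sigma'_{\eta\eta}-2\alpha u_\eta+2\beta b_\eta .
\end{gather*}
This is the first formula, with $S'=P'-\pi'\id$. Using $Q'_\xi=-\omega\cE'$ we find the following coefficients:
\begin{align*}
s\text{ in }F_\xi(s):&\quad -c\cE'+nh'-\alpha S_{\xi\eta}-S'_{\xi\eta}u_\eta,\\
s^2\text{ in }F_\eta(s):&\quad -\alpha\cE'+\beta h'-\alpha P'_{\eta\eta}+(\alpha^2-\beta^2)u_\eta,\\
s\text{ in }k_\pm(s):&\quad \cE'\pm h'-(\alpha\pm\beta)(u_\eta\pm b_\eta).
\end{align*}
Substituting $\cE'=\pi'-\gamma'$ and $P'_{\eta\eta}=S'_{\eta\eta}+\pi'$ gives the stated expressions. The remaining coefficients can be read off directly. Finally, $\cE'$, $\Sigma'_{\eta\eta}$ and $Q'_\eta$ are unconstrained, and choosing them in this order prescribes $S'_{\xi\xi}$, $S'_{\eta\eta}$ and $f$.
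\end{proof}

Only three families of directions will be needed:
\begin{itemize}
\item \emph{flux directions}, with $\alpha=\beta=0$;
\item \emph{tangential directions}, with $c=n=0$;
\item \emph{Alfv\'en directions}, with $c=\kappa n\neq0$ and $\alpha=\kappa\beta$, where $\kappa\in\{1,-1\}$.
\end{itemize}
For an Alfv\'en direction, condition \eqref{eq:collinear} gives $S'_{\xi\eta}=c\hat\gamma+n\hat h=\alpha\hat\gamma+\beta\hat h=0$. Lemma \ref{lem:lines} then becomes
\begin{align}\label{eq:alfven}
\begin{split}
S(s)&=S+sS',\qquad F_\xi(s)=F_\xi+s\kappa\,(nS'_{\xi\xi}-\beta S_{\xi\eta}),\\
F_\eta(s)&=F_\eta+sf+s^2\kappa\beta\,(2S'_{\xi\xi}-S'_{\eta\eta}).
\end{split}
\end{align}

\section{The ingredients of the convex integration scheme}\label{sec:ingredients}

We need localized waves that solve \eqref{eq:relaxed} exactly, an open set of states that can be split towards $K$, and a perturbation lemma combining the two. Throughout, $y=(x,t)$ and $\nabla^\perp=(-\partial_2,\partial_1)$.

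\subsection{Localized plane waves}

\begin{lemma}\label{lem:waves}
Let $z$ be a smooth solution of \eqref{eq:relaxed} on a space-time ball $\cO$. Let $z'(y)\in\Lambda(z(y))$ be given by \eqref{eq:regular} with constant parameters $\xi,\omega,d,r,\cE',\Sigma'_{\eta\eta},Q'_\eta$, and put $\theta=\xi\cdot x+\omega t$. Let $\chi\in C_c^\infty(\cO)$, and let $H$ be smooth and $1$-periodic with mean zero. Then there are smooth solutions $z_N$ of \eqref{eq:relaxed} on $\cO$, equal to $z$ outside $\supp\chi$, such that
\[
z_N=z+\chi H(N\theta)\,z'+O(1/N)\qquad\text{uniformly as }N\to\infty .
\]
\end{lemma}

\begin{proof}
Rotate the coordinates so that $\xi=e_1$ and $\eta=e_2$. Let $H_j$ be the $j$-th periodic primitive of $H$ with mean zero. It is always evaluated at $N\theta$.

We say that a family of functions has \emph{order $j$} if it is of the form $N^{-j}f(y,N\theta,1/N)$, where $f$ is smooth on $\cO\times\T\times[0,1]$ and vanishes for $y\notin\supp\chi$. The operators $\partial_2$ and $\partial_t-\omega\partial_1$ preserve the order, and $\partial_1$ lowers it by one. We write $O_j$ for terms of order $j$.

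\emph{Step 1: the displacement.} Set
\[
a=N^{-3}d\chi H_3,\qquad\phi=\partial_1a,\qquad X=\nabla^\perp\phi=N^{-1}d\chi H_1e_2+O_2 .
\]
For fixed $t$ let $\Phi_\tau$, $|\tau|\le1$, be the flow of $X(\cdot,t)$. It preserves area and is the identity outside $\supp\chi$. The component $X_1=-\partial_2\phi$ has order $2$. Hence along the flow the pair $(x,N\theta)$ solves an ODE whose right side is $1/N$ times a smooth function of $(x,t,N\theta,1/N)$, periodic in $N\theta$. Smooth dependence on data and parameters gives
\[
\Phi_\tau(y)=x+\tau N^{-1}d\chi H_1e_2+O_2,\qquad N\theta\circ\Phi_\tau=N\theta+O_1,
\]
smoothly in $\tau$. In particular, composition with $\Phi_\tau$ changes a term of order $j$ by a term of order $j+1$.

\emph{Step 2: velocity, field and cross helicity.} Let $\Phi=\Phi_1$, $D_t=\partial_t+u\cdot\nabla$ and $G=N^{-1}r\chi H_1$. Define
\begin{align*}
u_N&=(\partial_t\Phi+D\Phi\,u)\circ\Phi^{-1},&b_N&=(D\Phi\,b)\circ\Phi^{-1},\\
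h_N&=(h+b\cdot\nabla G)\circ\Phi^{-1},&\gamma_N&=(\gamma-D_tG)\circ\Phi^{-1}.
\end{align*}
The first line of \eqref{eq:relaxed} says that the space-time vector fields $D_t$ and $b\cdot\nabla$ are divergence-free and commute. The volume-preserving map $(x,t)\mapsto(\Phi(x,t),t)$ pushes them forward to $\partial_t+u_N\cdot\nabla$ and $b_N\cdot\nabla$. So the first line holds for $(u_N,b_N)$.

The last line of \eqref{eq:relaxed} reads $D_th+b\cdot\nabla\gamma=0$. Since the two vector fields commute, it also holds for the pair $(h+b\cdot\nabla G,\gamma-D_tG)$, and it is invariant under the push-forward. By Step 1,
\[
(u_N,b_N,h_N,\gamma_N)=(u,b,h,\gamma)+\chi H\,(dc\,e_2,\ dn\,e_2,\ rn,\ -rc)+O_1,
\]
as required.

\emph{Step 3: the stress.} For a spatial vector field $Y$ write $(\Phi_\tau)_*Y=(D\Phi_\tau Y)\circ\Phi_\tau^{-1}$. The $\tau$-derivative of $(\partial_t\Phi_\tau+D\Phi_\tau u)\circ\Phi_\tau^{-1}$ is the push-forward of the commutator $[D_t,X]$. Because $\divv u=0$, this commutator equals
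\[
\partial_tX+u\cdot\nabla X-X\cdot\nabla u=\nabla^\perp D_t\phi=\nabla^\perp\divv(\partial_ta\,e_1+\phi u).
\]
Push-forward by an area-preserving map commutes with $\nabla^\perp\divv$. Therefore
\[
u_N-u=\nabla^\perp\divv v,\qquad v=\int_0^1(\Phi_\tau)_*(\partial_ta\,e_1+\phi u)\,d\tau .
\]
The field $v$ has order $2$. The first row of $D\Phi_\tau-\id$ has order $1$, so $v_1=N^{-2}\alpha\chi H_2+O_3$, where $\alpha=dc$. Consider the symmetric matrices
\[
L(v)=\begin{pmatrix}-2\partial_2v_1&\partial_1v_1-\partial_2v_2\\ \partial_1v_1-\partial_2v_2&2\partial_1v_2\end{pmatrix},\qquad
J(A)=\begin{pmatrix}\partial_2^2A&-\partial_1\partial_2A\\-\partial_1\partial_2A&\partial_1^2A\end{pmatrix}.
\]
They satisfy $\divv L(v)=\nabla^\perp\divv v$ and $\divv J(A)=0$. Hence
\[
\Sigma_N=\Sigma-L(\partial_tv)+J\big(2\omega v_2+N^{-2}\Sigma'_{\eta\eta}\chi H_2\big)
\]
solves $\partial_tu_N+\divv\Sigma_N=0$. The $11$ entry of $\Sigma_N-\Sigma$ is $O_1$, and the $12$ entry is $-\omega\alpha\chi H+O_1$. The $22$ entry is
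\[
-2\partial_1(\partial_t-\omega\partial_1)v_2+\Sigma'_{\eta\eta}\chi H+O_1=\Sigma'_{\eta\eta}\chi H+O_1 .
\]
Thus $\Sigma_N=\Sigma+\chi H\Sigma'+O_1$.

\emph{Step 4: the energy.} With $G_1=N^{-1}\chi H_1$ put
\[
\cE_N=\cE+\cE'\partial_1G_1,\qquad Q_N=Q-\cE'\partial_tG_1\,e_1+Q'_\eta\nabla^\perp G_1 .
\]
Then $\partial_t\cE_N+\divv Q_N=0$ and $(\cE_N,Q_N)=(\cE,Q)+\chi H(\cE',Q')+O_1$.
\end{proof}

\subsection{The lamination hull}

For $A\subset V$ let $R(A)$ be the union of all $\Lambda$-segments that are contained in $V$ and have both end points in $A$. Degenerate segments are allowed, so $A\subset R(A)$. The set in Theorem \ref{thm:ci} is
\[
U=\bigcup_{j\ge0}R^j(\cN\cap V).
\]
It satisfies $R(U)=U$.

\begin{lemma}\label{lem:open}
If $A\subset V$ is open, then $R(A)$ is open. Every point of $R(A)\setminus A$ lies in the interior of a $\Lambda$-segment in $V$ with regular direction and with end points in $A$.
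\end{lemma}

\begin{proof}
Let $z\in R(A)\setminus A$, and take a corresponding segment $[z-s_1z',z+s_2z']$. Since $A$ and $V$ are open, its properties persist under small changes of $z$ and $z'$. By Lemma \ref{lem:dense} we may assume that $z'$ is regular. Its canonical extension then provides such a segment through every state near $z$.
\end{proof}

The next proposition is the main step of the construction.

\begin{proposition}\label{prop:interior}
Every point of $\cN\cap V$ is an interior point of $U$.
\end{proposition}

\begin{proof}
Write states as $(\zeta,D)$, where $\zeta=(u,b,\pi,k_+,k_-)$ and $D=(S,F)\in\mathcal S\times\R^2$. Fix $(\zeta_0,0)\in V$, and let $b_0\neq0$ be its field. A continuous function $D(b)$, defined near $b_0$, will be called \emph{removable} if $(\zeta,sD(b))\in U$ for all $(\zeta,s)$ near $(\zeta_0,0)$. All segments used below will be short and close to $(\zeta_0,0)$, and hence contained in $V$.

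\emph{Step 1: if $D_1,\dots,D_j$ are removable, then $(\zeta,\sum_is_iD_i(b))\in U$ for all $(\zeta,s_1,\dots,s_j)$ near $(\zeta_0,0)$.}

Given $D'=(S',F')$, let $\xi$ be a unit eigenvector of $S'$, and choose $\omega$ so that $c^2=n^2+1$. Take the flux direction with $(-\hat\gamma,\hat h)=r(c,n)$, where $r=cS'_{\xi\xi}-F'_\xi$, with the given $S'_{\xi\xi}$ and $S'_{\eta\eta}$, and with $f=F'_\eta$. By Lemma \ref{lem:lines}, along this line $u$ and $b$ are constant and $D(s)=D+sD'$. The coordinates $\pi,k_\pm$ are affine with slopes $O(|D'|)$.

Now let $A,A'\in\mathcal S\times\R^2$ and take $D'=A-A'$. We see that $(\zeta,A+A')$ is the midpoint of a $\Lambda$-segment with end points $(\zeta_1,2A)$ and $(\zeta_2,2A')$. Here $\zeta_1,\zeta_2$ have the same field as $\zeta$, and $|\zeta_i-\zeta|\le C(|A|+|A'|)$. The claim follows by induction on $j$.

\emph{Step 2: $(b\otimes b,\,rb)$ is removable for every fixed $r\in\R$.}

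Let $D=\sigma(b\otimes b,rb)$ with $\sigma$ small. Take $\eta=b/|b|$ and $c=n=0$. Choose $\alpha,\beta=O(|\sigma|^{1/2})$ with $\alpha^2-\beta^2=\sigma|b|^2$, and set
\[
(-\hat\gamma,\hat h)=\frac r{|b|}(\alpha,\beta),\qquad S'=0,\qquad f=-\alpha(\alpha^2-\beta^2).
\]
This is a tangential direction. Since $S_{\xi\eta}=0$, Lemma \ref{lem:lines} gives
\[
S(s)=(1-s^2)S,\qquad F(s)=(1-s^2)(F+sf\eta).
\]
So the points $s=\pm1$ belong to $\cN$, and the segment joining them has length $O(|\sigma|^{1/2})$. This proves the claim.

Combining Steps 1 and 2, we obtain a neighbourhood $O$ of $\zeta_0$ and a number $s_0>0$ such that
\begin{equation}\label{eq:plane}
\big(\zeta,(\sigma b\otimes b,\tau b)\big)\in U\qquad\text{for }\zeta\in O,\ |\sigma|,|\tau|<s_0 .
\end{equation}

\emph{Step 3: tilting the field.}

Fix $\kappa\in\{1,-1\}$ and a unit vector $\xi$ that is neither parallel nor orthogonal to $b_0$. Fix a small $\beta>0$, and put $\Delta=b_\eta^2-\beta^2$, which is positive for $b$ near $b_0$. We claim that
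\[
D_{\xi,\kappa}(b)=\Big(\frac{b\otimes b}{b_\eta},\,0\Big)+\frac{n^2\beta^2}{\Delta}\Big(\frac{\xi\otimes\xi}{b_\eta},\ \kappa\eta\Big)
\]
is removable. The state $(\zeta,\mu D_{\xi,\kappa}(b))$ has the components
\[
S_{\xi\xi}=\frac{\mu n^2b_\eta}\Delta,\quad S_{\xi\eta}=\mu n,\quad S_{\eta\eta}=\mu b_\eta,\quad F_\xi=0,\quad F_\eta=\frac{\kappa\mu n^2\beta^2}\Delta .
\]
Let $\tau=-\kappa\mu\beta(1+n^2/\Delta)$. Take the Alfv\'en direction with the given $\xi,\kappa,\beta$ and with
\[
\hat\gamma=\hat h=0,\qquad S'_{\xi\xi}=-\frac{\mu n^2\beta}\Delta,\qquad S'_{\eta\eta}=\mu\beta,\qquad f=\tau b_\eta .
\]
At $s=\pm1$ the field is $b^\pm=b\pm\beta\eta$. By \eqref{eq:alfven},
\[
S_{\xi\xi}(\pm1)=\frac{\mu n^2}{b_\eta\pm\beta},\qquad S_{\xi\eta}(\pm1)=\mu n,\qquad S_{\eta\eta}(\pm1)=\mu(b_\eta\pm\beta),
\]
and
\[
F_\xi(\pm1)=\pm\tau n,\qquad F_\eta(\pm1)=\pm\tau b_\eta+\kappa\mu\beta^2\Big(\frac{n^2}\Delta-\frac{2n^2}\Delta-1\Big)=\pm\tau b_\eta+\tau\beta .
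\]
In other words,
\[
D(\pm1)=\Big(\frac{\mu}{b_\eta\pm\beta}\,b^\pm\otimes b^\pm,\ \pm\tau b^\pm\Big).
\]
For $\mu=0$ and $\zeta=\zeta_0$ the segment $|s|\le1$ has length $O(\beta)$. We fix $\beta$ so small that this segment lies in $V$ and the $\zeta$-components of its end points lie in $O$. The same is then true for $(\zeta,\mu)$ near $(\zeta_0,0)$. By \eqref{eq:plane} both end points belong to $U$ when $\mu$ is small, and hence so does the midpoint.

\emph{Step 4: conclusion.}

Let $\xi_1,\xi_2$ be the unit vectors forming the angles $\pm45^\circ$ with $b_0$. The five functions
\[
(b\otimes b,0),\qquad(b\otimes b,b),\qquad D_{\xi_1,1},\qquad D_{\xi_1,-1},\qquad D_{\xi_2,1}
\]
are removable. At $b=b_0$ the span of the first four contains $(0,b_0)$ and $(0,\xi_1^\perp)$, and therefore $\{0\}\times\R^2$. The span of all five then also contains $(b_0\otimes b_0,0)$ and $(\xi_i\otimes\xi_i,0)$ for $i=1,2$. The tensor squares of three pairwise non-parallel vectors span $\mathcal S$. So the five functions form a basis of $\mathcal S\times\R^2$ at $b_0$, and by continuity near $b_0$. Every small $D$ is thus a combination of them with small coefficients, and Step 1 finishes the proof.
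\end{proof}

For $\delta>0$ let
\[
A_\delta=\{z\in U:\ k_++k_-+|S|+|F|<\delta\}.
\]

\begin{proposition}\label{prop:hull}
The set $U$ is open, and $U=\bigcup_jR^j(A_\delta)$ for every $\delta>0$.
\end{proposition}

\begin{proof}
The interior $U^\circ$ of $U$ contains $\cN\cap V$ by Proposition \ref{prop:interior}. By Lemma \ref{lem:open}, $R(U^\circ)$ is an open subset of $U$, so $R(U^\circ)=U^\circ$. It follows that $U=U^\circ$.

For the second statement it suffices to show that $\cN\cap V\subset R^2(A_\delta)$. Let $z\in\cN\cap V$. Take the Alfv\'en direction with
\[
\xi=b/|b|,\qquad\kappa=\beta=1,\qquad\gamma'=h'=0,\qquad S'=0,\qquad f=0 .
\]
Then $\pi'=\cE'=0$, and by \eqref{eq:alfven} the line stays in $\cN$. Along it $\cE$, $h$, $\pi$ and $u-b$ are constant, and hence so is $k_-$. Moreover $|b(s)|\ge|b|$, and $k_+(s)$ is a strictly concave quadratic function. Therefore $z$ lies on a $\Lambda$-segment in $\cN\cap V$ whose end points satisfy $k_+<\delta/2$. At each end point we repeat the argument with $\kappa=-1$. This keeps $k_+$ fixed and achieves $k_-<\delta/2$.
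\end{proof}

\subsection{Perturbing strict subsolutions}

\begin{lemma}\label{lem:perturb}
Let $z$ be a strict subsolution on $\sU$, and let $\delta>0$. Every weak $L^2$ neighbourhood of $z$ contains a strict subsolution $\tilde z$ that equals $z$ outside a compact subset of $\sU$ and satisfies $|\{\tilde z\notin A_\delta\}|<\delta$.
\end{lemma}

\begin{proof}
The sets $A^j=R^j(A_\delta)$ are open and increase to $U$. So $|\{z\notin A^j\}|<\delta/2$ for some $j$. By downward induction on $j$, it is enough to prove the following for every strict subsolution $z$, every $j\ge1$ and every $\delta'>0$. There are compactly supported modifications $\tilde z$ of $z$, weakly as close to $z$ as we like, which are strict subsolutions and satisfy
\begin{equation}\label{eq:step}
|\{\tilde z\notin A^{j-1}\}|<|\{z\notin A^j\}|+\delta' .
\end{equation}

Suppose $z(y_0)\in A^j\setminus A^{j-1}$. Lemma \ref{lem:open} gives a regular direction $z'$ and numbers $s_1,s_2>0$ such that $[z(y_0)-s_1z',z(y_0)+s_2z']$ lies in $V$ and has its end points in $A^{j-1}$. This segment lies in $U$. Let $z'(y)$ be the canonical extension of $z'$, evaluated at $z(y)$. For $y$ in any sufficiently small closed ball around $y_0$, the segments
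\[
[z(y)-s_1z'(y),\ z(y)+s_2z'(y)]
\]
stay in a compact subset of $U$, and their end points stay in a compact subset of $A^{j-1}$. By Vitali's theorem, finitely many disjoint balls of this kind cover $\{z\in A^j\setminus A^{j-1}\}$ up to a set of measure $\delta'/2$.

We apply Lemma \ref{lem:waves} in each ball. We take $0\le\chi\le1$ equal to $1$ on most of the ball. For $H$ we take a mollification of the periodic step function with values $-s_1,s_2$ and mean zero. For large $N$, the map $z_N$ has values in $U$. It has values in $A^{j-1}$ wherever $\chi=1$ and $H(N\theta)\in\{-s_1,s_2\}$. By the choice of $\chi$ and $H$, the rest of the balls can be given total measure less than $\delta'/2$. This proves \eqref{eq:step}. Finally $z_N\rightharpoonup z$, because $H$ has mean zero.
\end{proof}

\section{Proof of Theorem \ref{thm:ci}}\label{sec:baire}

We use the Baire category method, as in \cite{DS1,GKS,Ki}. Let $X_0$ be the set of strict subsolutions on $\sU$ that agree with $z$ outside some compact subset of $\sU$. For $\tilde z\in X_0$ the field $\cF(\tilde z)-\cF(z)$ is smooth, compactly supported and divergence-free.

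Since $V$ is bounded, the weak closure $X$ of $X_0$ in $L^2(\sU)$ is a compact metrizable space. The identity map from $X$ into $L^2(\sU)$ with the norm topology is a pointwise limit of finite-rank projections, and these are continuous on $X$. By Baire's theorem, the points of continuity of the identity are dense in $X$.

Let $z_*$ be such a point. By Lemma \ref{lem:perturb} there are $\tilde z_l\in X_0$ with $\tilde z_l\rightharpoonup z_*$ and $|\{\tilde z_l\notin A_{1/l}\}|<1/l$. The convergence is strong, so $z_*\in K\cap\overline V$ a.e. The sequence is also uniformly bounded, so $\cF(\tilde z_l)\to\cF(z_*)$ in $L^1$. Thus $z_*$ has property (i).

Now choose points of continuity $z_j$ with $z_j\rightharpoonup z$. Suppose that only finitely many pairs $(u_j,b_j)$ were distinct. Then $(u_j,b_j)=(u,b)$ along a subsequence. Passing to the limit in $\cE_j=\frac12(|u_j|^2+|b_j|^2)$ would give $\cE=\frac12(|u|^2+|b|^2)$. This contradicts $k_++k_->0$. \qed

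\section{Subsolutions}\label{sec:sub}

\begin{proof}[Proof of Theorem \ref{thm:sheets}]
After a reflection in $x_1$ we may assume $u_+>u_-$. Put $\bar b=\bar B/\sqrt{\rho_0}$ and $b_\pm=B_\pm/\sqrt{\rho_\pm}$. The hypothesis $u_+-u_->c_*$ is exactly the condition for the existence of $u_*\in\R$ and $\delta>0$ with
\begin{equation}\label{eq:choice}
u_+-u_*>|b_+|+\frac\delta2,\qquad u_*-u_->|b_-|+\frac\delta2 .
\end{equation}
Let $0<\varepsilon<\min(\rho_+,\rho_-)/T$ and
\[
\sU_\pm=\{(x,t)\in\Omega\times(0,T):\ 0<\pm x_2<\varepsilon t/\rho_\pm\}.
\]
Let $\sigma=\pm1$ on $\sU_\pm$ and $\sigma=0$ elsewhere. This function is a weak solution of
\begin{equation}\label{eq:sigma}
\partial_t(\rho_0\sigma)+\varepsilon\,\partial_2(\sigma^2)=0,\qquad\sigma(\cdot,0)=0 .
\end{equation}
Indeed, $\partial_t(\rho_0\sigma)$ is $\varepsilon$ times the Dirac mass in $x_2$ on the upper front minus the one on the lower front. The derivative $\partial_2(\sigma^2)$ is the difference of the same masses in the opposite order.

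Define $z$ on $\Omega\times(0,T)$ by
\begin{gather*}
u=(\bar u-\sigma\delta)e_1,\qquad b=\bar b\,e_1,\qquad h=\bar u\,\bar b,\\
\cE=\tfrac12(\bar u^2+\bar b^2)-\sigma\delta u_*,\qquad\gamma=-\cE,\\
\Sigma=u\otimes u-b\otimes b-\sigma^2\frac{\varepsilon\delta}{\rho_0}(e_1\otimes e_2+e_2\otimes e_1),\qquad
Q=\cE u-hb-\sigma^2\frac{\varepsilon\delta u_*}{\rho_0}e_2 .
\end{gather*}
All components are independent of $x_1$, and $u$ and $b$ are horizontal. So the pair $(u,B_0)$ satisfies the induction equation and the divergence constraints, and $(\rho_0,u)$ satisfies the continuity equation. Furthermore, the laws
\begin{align}\label{eq:weighted}
\begin{split}
\partial_t(\rho_0u)+\divv(\rho_0\Sigma)=0,\qquad\partial_t(\rho_0\cE)+\divv(\rho_0Q)&=0,\\
\partial_t(\rho_0h)+\divv\big(\rho_0(hu+\gamma b)\big)&=0
\end{split}
\end{align}
hold weakly, with the initial values determined by \eqref{eq:data}. The horizontal momentum equation and the energy equation are $-\delta$ and $-\delta u_*$ times \eqref{eq:sigma}. The vertical momentum equation holds because $\Sigma_{22}=0$. The last equation holds because $h$ does not depend on $t$.

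Where $\sigma=0$ we have $z\in K$ and $\pi=0$. On each of $\sU_\pm$ the map $z$ is a smooth solution of \eqref{eq:relaxed}. There $\pi=0$, and
\begin{gather*}
S=-\frac{\varepsilon\delta}{\rho_0}(e_1\otimes e_2+e_2\otimes e_1),\qquad F=\frac{\varepsilon\delta}{\rho_0}(u_1-u_*)e_2,\\
k_+=\sigma\delta(\bar u-u_*+\bar b)-\frac{\delta^2}2,\qquad k_-=\sigma\delta(\bar u-u_*-\bar b)-\frac{\delta^2}2 .
\end{gather*}
As $\varepsilon\to0$, the values of $z$ on $\sU_+$ and on $\sU_-$ converge uniformly to two points of $\cN$. At these points $b\ne0$, and $k_+,k_->0$ by \eqref{eq:choice}. Choose $m$ and $M$ so that both points lie in $V$. Since $U$ is an open set containing $\cN\cap V$, the map $z$ is a strict subsolution on $\sU_\pm$ for all small $\varepsilon$.

We apply Theorem \ref{thm:ci} on $\sU_+$ and on $\sU_-$ separately. Extending by $z$ gives bounded maps $z_j$ on $\Omega\times(0,T)$ with values in $K$. Set
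\[
\rho=\rho_0,\qquad B_j=\sqrt{\rho_0}\,b_j,\qquad p_j=\rho_0\pi_j-\rho_0gx_2 .
\]
The density is constant on each of $\sU_\pm$. By Theorem \ref{thm:ci}(i), all the weak identities above therefore remain valid for $z_j$, with the same initial values.

Since $\nabla(\rho_0gx_2)=\rho_0ge_2$, the first equation of \eqref{eq:weighted} is the momentum equation in \eqref{eq:mhd}. By \eqref{eq:elsasser}, the sum and the difference of the other two give equality in \eqref{eq:adm}. So $(\rho_0,u_j,B_j)$ are conservative weak solutions. Infinitely many of them are distinct, and $|b_j|\ge m$ on $\sU_\pm$.

Now assume only $u_+>u_-$. Choose $u_*$ and $\delta$ as in \eqref{eq:choice} with the terms $|b_\pm|$ omitted, and replace $h$ by $u\cdot b$ in the definition of $z$. Then $k_+=k_-=\sigma\delta(\bar u-u_*)-\delta^2/2$ on $\sU_\pm$, which is again positive near $x_2=0$. The map $z$ still solves \eqref{eq:relaxed} inside $\sU_\pm$. The last equation of \eqref{eq:weighted} now fails on the two fronts, but all the other weak identities hold. The same argument gives weak solutions that conserve energy locally.
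\end{proof}

\begin{remark}
One can also obtain dissipative solutions. Lower $\cE$ by a small constant on $\sU_+\cup\sU_-$ and keep the other formulas. The resulting solutions satisfy both inequalities \eqref{eq:adm} with a nonzero dissipation measure carried by the two fronts.
\end{remark}

\section{Uniqueness}\label{sec:unique}

We prove Theorem \ref{thm:main}(ii), (iii) and Theorem \ref{thm:energy}(ii). Replacing $B$ by $-B$ if necessary, we may assume $\bar B>0$. Let $(\rho,u,B)$ be a weak solution. All fluxes are integrable, so by mollification Lipschitz test functions are allowed in \eqref{eq:weak}. Integrals without a specified domain are over $\Omega$ at a fixed time, and $\|\cdot\|$ is the norm of $L^2(\Omega)$.

\subsection{Labelling the field lines}

Extend $(u,B)$ by $(0,B_0)$ for $t<0$, and then by zero for $|x_2|>1$. The weak form of the induction equation and of $\divv B=0$ says that the bounded one-form
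\[
B_1\,dx_2-B_2\,dx_1-(u_2B_1-u_1B_2)\,dt
\]
is closed on $\T\times\R\times(-\infty,T)$. It vanishes for $|x_2|>1$, so it has no period along $\T$. Hence it is the differential of a Lipschitz function $\psi$. We normalize $\psi$ so that it equals $\psi_0(x_2)=\int_0^{x_2}\bar B$ at $t=0$ and on the walls.

We have $\partial_t\psi+u\cdot\nabla\psi=0$ a.e. Consequently $\int f(\psi)$ is constant in time for every Lipschitz $f$, and $\psi(\cdot,t)$ has the same distribution as $\psi_0$. Since $\psi_0$ is bi-Lipschitz, the function $Y=\psi_0^{-1}\circ\psi$ is well defined and Lipschitz. It has the same distribution as $x_2$ at each time, and
\begin{equation}\label{eq:Y}
\partial_tY+u\cdot\nabla Y=0,\qquad B=\bar B(Y)\,(\partial_2Y,-\partial_1Y)\qquad\text{a.e.}
\end{equation}
The displacement $\phi=Y-x_2$ vanishes at $t=0$ and on $\partial\Omega$.

Testing the continuity equation with $f(Y)$ shows that $\int\rho f(Y)$ is constant in time. Letting $f$ tend to the indicator function of $\{\pm y>0\}$, we get $\int_{\{\pm Y>0\}}\rho=\rho_\pm|\{\pm Y>0\}|$. As $\rho$ takes only the values $\rho_\pm$, it follows that $\rho=\rho_0(Y)$ a.e.

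\subsection{The relative energy}

If $|u_+-u_-|\le c_*$, there is $u_*\in\R$ such that the numbers $\lambda_\pm=(u_\pm-u_*)/B_\pm$ satisfy $\rho_\pm\lambda_\pm^2\le1$. If $|u_+-u_-|<c_*$, both inequalities can be made strict. If $u_+=u_-$, we take $\lambda_\pm=0$. Define the following functions of $y\in(-1,1)$:
\[
\lambda(y)=\lambda_\pm\ \text{ for }\pm y>0,\qquad W=\bar u-\lambda\bar B,\qquad a=(1-\rho_0\lambda^2)\bar B^2\ge0 .
\]
Both limits of $W$ at $0$ equal $u_*$, so $W$ is Lipschitz. From now on $\lambda$ and $a$ are evaluated at $Y$, while $W$ and $\rho_0$ are evaluated at $x_2$ unless stated otherwise.

\begin{lemma}\label{lem:casimir}
For an admissible solution, $\int(E-\rho\lambda\,u\cdot B)$ is at most its initial value for a.e.\ $t$. If $\lambda_\pm=0$, the weak energy inequality suffices.
\end{lemma}

\begin{proof}
The second statement is immediate. For the first, let $\ell$ be smooth with $|\ell|\le1$, and put $f^\pm=\frac12(1\mp\ell(Y))\ge0$. Test the two inequalities \eqref{eq:adm} with $f^+$ and $f^-$ respectively, multiplied by the same nonnegative function of time, and add the results.

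By \eqref{eq:Y} we have $B\cdot\nabla f^\pm=0$ and $(\partial_t+u\cdot\nabla)f^\pm=0$. Also $f^++f^-=1$. The terms containing derivatives of $f^\pm$ therefore add up to
\[
\sum_\pm\frac\rho2|w^\pm|^2(\partial_t+u\cdot\nabla)f^\pm+\big(\rho gx_2\,\partial_t+(p+\rho gx_2)\,u\cdot\nabla\big)(f^++f^-)=0 .
\]
Hence $\int(E-\ell(Y)\sqrt\rho\,u\cdot B)$ is at most its initial value for a.e.\ $t$. The set $\{Y=0\}$ has measure zero at each time. We conclude by letting $\ell(y)\to\sqrt{\rho_\pm}\lambda_\pm$ for $\pm y>0$.
\end{proof}

Let $q=u-We_1-\lambda B$ and
\[
\mathcal H(t)=\frac12\int\big(\rho|q|^2+a|\nabla\phi|^2\big)+g\int(\rho-\rho_0)x_2 .
\]
For the initial data this expression vanishes.

\begin{lemma}\label{lem:relative}
Under the assumptions of Lemma \ref{lem:casimir}, for a.e.\ $t$,
\[
\mathcal H(t)\le-\int_0^t\!\!\int W'\big(\rho q_1(q_2+2\lambda B_2)+a\,\partial_1\phi\,\partial_2\phi\big)\,dx\,ds .
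\]
\end{lemma}

\begin{proof}
The boundary values and the distribution of $Y$ give
\[
\int a(Y)\partial_2Y=\int a(Y)=\int_{-1}^1a(y)\,dy .
\]
So $\int a|\nabla\phi|^2$ differs by a constant from $\int a|\nabla Y|^2=\int(1-\rho\lambda^2)|B|^2$. Expanding $|q|^2$ we obtain
\[
\mathcal H=\int(E-\rho\lambda\,u\cdot B)-\int\rho Wu_1+\frac12\int\rho W^2+\int\rho\lambda WB_1+\text{const}.
\]
The first integral is controlled by Lemma \ref{lem:casimir}. Test the momentum equation with $We_1$ and the continuity equation with $W^2/2$. This gives
\[
\frac d{dt}\int\rho Wu_1=\int W'(\rho u_1u_2-B_1B_2),\qquad\frac d{dt}\,\frac12\int\rho W^2=\int\rho WW'u_2 .
\]
For the last integral let $\Gamma(y)$ be a primitive of $\rho_0(y)\lambda(y)\bar B(y)$. Then $\rho\lambda B_1=\partial_2\Gamma(Y)$, so $\int\rho\lambda WB_1=\text{const}-\int W'\,\Gamma(Y)$. By \eqref{eq:Y},
\[
\frac d{dt}\int\rho\lambda WB_1=\int W'\rho\lambda\,(u_2B_1-u_1B_2).
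\]
Altogether $\mathcal H(t)\le\int_0^t\int W'\,\Theta$, where
\begin{align*}
\Theta&=-\rho u_1u_2+B_1B_2+\rho Wu_2+\rho\lambda(u_2B_1-u_1B_2)\\
&=-\rho q_1(q_2+2\lambda B_2)+(1-\rho\lambda^2)B_1B_2-\rho\lambda WB_2 .
\end{align*}
Now
\[
(1-\rho\lambda^2)B_1B_2=-a\,\partial_1\phi\,\partial_2\phi-a(Y)\partial_1Y,\qquad-\rho\lambda B_2=\partial_1\Gamma(Y).
\]
The terms $a(Y)\partial_1Y$ and $\partial_1\Gamma(Y)$ are $x_1$-derivatives of periodic Lipschitz functions. They are multiplied only by functions of $x_2$, so they integrate to zero.
\end{proof}

\subsection{Conclusion}

The potential energy that has been released is
\begin{equation}\label{eq:potential}
g\int(\rho_0-\rho)x_2=g(\rho_+-\rho_-)\int_{\{x_2Y<0\}}|x_2| .
\end{equation}
On the set $\{x_2Y<0\}$ we have $|x_2|\le|\phi|$. Since $\phi$ vanishes on the walls,
\begin{equation}\label{eq:trace}
\int_{\{x_2Y<0\}}|x_2|\le\int_\T\max_{x_2}\phi^2\,dx_1\le2\|\phi\|\,\|\partial_2\phi\| .
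\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and Theorem \ref{thm:energy}(ii)]
In both cases $a$ is bounded below by a positive constant. Put $I=\|q\|^2+\|\nabla\phi\|^2$. We have $|B_2|\le C|\partial_1\phi|$. Hence Lemma \ref{lem:relative}, \eqref{eq:potential}, \eqref{eq:trace} and Young's inequality give
\[
I(t)\le C\|\phi(t)\|^2+C\int_0^tI(s)\,ds\qquad\text{for a.e. }t .
\]
By \eqref{eq:Y} we have $\partial_t\phi+u\cdot\nabla\phi=-u_2$, where $u_2=q_2+\lambda B_2$. Therefore
\[
\|\phi(t)\|^2\le\Big(\int_0^t\|u_2\|\,ds\Big)^2\le CT\int_0^tI(s)\,ds .
\]
Gronwall's lemma yields $I=0$. Thus $Y=x_2$ and $q=0$, which means $(\rho,u,B)=(\rho_0,u_0,B_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Here $W\equiv u_*$, so $\mathcal H\le0$ by Lemma \ref{lem:relative}. The quantity \eqref{eq:potential} is nonpositive and $a\ge0$. Hence $q=0$, that is, $u=u_*e_1+\lambda B$. Since $B\cdot\nabla Y=0$, equation \eqref{eq:Y} reduces to $\partial_tY+u_*\partial_1Y=0$. Again $Y=x_2$, and the solution is stationary.
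\end{proof}

\end{document}
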